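\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
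\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\large\bf A MULTIVARIATE CLT FOR UNBOUNDED LOCALLY DEPENDENT RANDOM VECTORS WITH A DIMENSION-FREE RATE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen bound over convex sets for sums of locally dependent random vectors in which the dimension does not appear. If the sum is standardized and the dependence neighborhoods have at most $D$ elements, the error is at most an absolute constant times $\sum_i\E\min\{D|X_i|^2,D^2|X_i|^3\}$. For dependency graphs, this removes both the factor $d^{1/4}$ and the boundedness assumption from the bound of Fang (2016). It extends to dependent summands the dimension-free third-moment theorem recently proved for independent summands by Ling and by Zhilova. The order of the bound is optimal for every $d$ and $D$. We give an application to randomly colored graphs with a growing number of colors.
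\end{abstract}

\section{Introduction}

Let $W=\sum_{i=1}^nX_i$ be a sum of centered random vectors in $\R^d$ whose covariance is the identity matrix $I_d$, and let $Z$ be a standard Gaussian vector. For independent summands, \citet{Be03,Be05} showed that
\begin{equation}\label{bentkus}
\sup_{A\in\mathcal A}|\P(W\in A)-\P(Z\in A)|\le Cd^{1/4}\sum_{i=1}^n\E|X_i|^3,
\end{equation}
where $\mathcal A$ is the class of convex Borel sets and $C$ is an absolute constant. The factor $d^{1/4}$ is the order of the largest Gaussian surface area of a convex set \citep{Ba93,Na03}. Bentkus asked whether it is needed in \eqref{bentkus}. \citet{Li26} and \citet{Zh26} have recently shown that it is not.

Our purpose is to prove that the dimension can also be removed under local dependence. We assume neither boundedness nor any moment beyond the third, and we obtain the optimal dependence on the size of the neighborhoods.

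Stein's method is the usual tool for such sums. \citet{BKR89} treated decomposable random variables in a smooth function distance. \citet{CS04} obtained Kolmogorov bounds under local dependence, and \citet{CSZ26} improved the dependence on the neighborhood sizes under fourth moments. For real summands with a dependency graph, the sharp bound under low moments was the subject of a conjecture of \citet{JL24}, recently addressed by \citet{Ja26} with a truncated-moment bound. Less is known for convex sets in $\R^d$. For bounded summands, \citet{RR96} obtained the rate $n^{-1/2}\log n$ with an unspecified dependence on $d$, and \citet{FR15} obtained the rate $n^{-1/2}$ with a factor $d^{7/4}$. For unbounded summands, \citet{CF11} obtained the rate $n^{-1/2}\log n$ under third moments and $n^{-1/2}$ under fourth moments, with constants depending on $d$. The closest result to ours is that of \citet{Fa16}. For decomposable vectors with $|X_i|\le b$ and neighborhoods of size $O(D)$, he proved a bound of order $d^{1/4}nb^3D^2$, which matches \eqref{bentkus}.

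The proofs in \citep{Li26,Zh26} divide the summands into independent blocks and exchange summands with independent copies. These operations are not available under local dependence. We take from \citet{Li26} the idea of smoothing a convex set by different amounts in different directions, chosen according to where the large summands lie. Two further ingredients replace independence. The first is an interpolation that trades only \emph{truncated} summands for Gaussian noise. The truncated summands are corrected by linear maps, so that the covariance released is positive semidefinite despite their correlation with the large summands. The second is an enlargement of the class of sums by \emph{marked} summands, which are charged only through their first moments. The enlarged class is stable under local conditioning, and this allows a recursion in the manner of \citep{Go91,Be03,Ra19} to work for unbounded summands. Conditional concentration inequalities play a related role in dimension one in \citep{CSZ26}.

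Section 2 contains the main theorem, Section 3 an application to graph coloring, and Section 4 the proof. We write $[n]=\{1,\dots,n\}$, and $|\cdot|$ is the Euclidean norm or the cardinality. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$, and $\|X\|_3=(\E|X|^3)^{1/3}$. For an index set $U$, $X_U$ denotes the \emph{family} $(X_i)_{i\in U}$. The letters $C$ and $c$ stand for positive absolute constants, whose values may change from line to line.

\section{Main results}

For random vectors $U,V$ in $\R^d$, or for their distributions, put
\[
d_c(U,V)=\sup_{A\in\mathcal A}|\P(U\in A)-\P(V\in A)|.
\]
A \emph{neighborhood structure} on $[n]$ is a family of sets $N_i\subset[n]$ such that $i\in N_i$, and $j\in N_i$ if and only if $i\in N_j$. We write $N_U=\bigcup_{i\in U}N_i$.

\begin{theorem}\label{main}
Let $W=\sum_{i=1}^nX_i$ be a sum of square integrable random vectors in $\R^d$ with $\E X_i=0$ and $\Cov(W)=I_d$. Suppose that, for some neighborhood structure,
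\begin{equation}\label{LD}
X_U\text{ is independent of }X_{[n]\setminus N_U}\quad\text{whenever }|U|\le3.
\end{equation}
Put $D_i=\max_{j\in N_i}|N_j|$. Then
\begin{equation}\label{mainbound}
d_c(W,Z)\le C\sum_{i=1}^n\E\min\{D_i|X_i|^2,\,D_i^2|X_i|^3\},
\end{equation}
where $C$ is an absolute constant. In particular, if $|N_i|\le D$ for all $i$, then
\begin{equation}\label{third}
d_c(W,Z)\le CD^2\sum_{i=1}^n\E|X_i|^3.
\end{equation}
\end{theorem}

\begin{remark}
For $2<s\le3$, \eqref{mainbound} gives the bound $CD^{s-1}\sum_i\E|X_i|^s$. For an $m$-dependent sequence one may take $D=2m+1$. If $\Cov(W)=\Sigma$ is invertible, the theorem applies to the vectors $\Sigma^{-1/2}X_i$. The case $D=1$ of \eqref{third} is the theorem of \citep{Li26,Zh26}, apart from their explicit constants, and our proof does not use that theorem. For $d=1$, see \citep{Ja26}.
\end{remark}

\begin{remark}
Condition \eqref{LD} holds for every dependency graph, with $N_i$ the closed neighborhood of $i$. It corresponds to the three-level decomposition of \citet{Fa16} with $N_{ij}=N_i\cup N_j$ and $N_{ijk}=N_i\cup N_j\cup N_k$. Fang allows general nested neighborhoods and requires only the \emph{sum} of the outside variables to be independent. We need the whole outside family, because we truncate the summands. Under \eqref{LD} and $|X_i|\le b$, his bound is of order $d^{1/4}nb^3D^2$, while \eqref{third} gives $nb^3D^2$.
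\end{remark}

\begin{remark}
The order of \eqref{third} is attained for every $d$ and $D$. Let the first coordinate of $W$ be a normalized sum of $k$ independent random signs, and split each sign into $D$ equal summands. Let the other coordinates be independent and Gaussian, split into so many independent summands that their third moments are negligible. Then $D^2\sum_i\E|X_i|^3\le2k^{-1/2}$, and some hyperplane has probability at least $ck^{-1/2}$ under the law of $W$. For independent summands with four moments, \citet{Zh26} also proves the bound $C(\sum_i\E|X_i|^4)^{1/2}$, which can be smaller in high dimensions. We do not prove an analogue of that bound.
\end{remark}

\section{An application}

The following example was studied in \citep{RR96,Fa16}. Take an $m$-regular graph on $n$ vertices, with $m\ge1$ and $N=nm/2$ edges. Give the vertices independent colors from $[d]$, where $d\ge2$ and color $i$ has probability $\pi_i>0$. Let $W_i$ count the edges whose two ends have color $i$. Put $W=(W_1,\dots,W_d)^t$ and $\Sigma=\Cov(W)$.

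\begin{proposition}\label{color}
There is an absolute constant $C$ such that
\begin{equation}\label{colorbound}
d_c\bigl(\Sigma^{-1/2}(W-\E W),Z\bigr)\le C\,\frac{m^{3/2}}{n^{1/2}}\sum_{i=1}^d\frac1{\pi_i(1-\pi_i)^{3/2}}.
\end{equation}
\end{proposition}

\begin{remark}
With $L=\max_i\{\pi_i^2(1-\pi_i)\}^{-1/2}$, the bound in \citep{Fa16} is $Cd^{7/4}m^{3/2}L^3n^{-1/2}$. The sum in \eqref{colorbound} is at most $L^3\sum_i\pi_i^2\le L^3$, so the factor $d^{7/4}$ disappears. For equally likely colors and bounded $m$, the normal approximation is now valid for $d=o(n^{1/4})$, instead of $d=o(n^{2/19})$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{color}]
Put $w=(\pi_1^2,\dots,\pi_d^2)^t$. The covariance formulas in \citep[(3.1)]{RR96} can be written as
\[
N^{-1}\Sigma=\diag(\pi_i^2-\pi_i^3)+(2m-1)\{\diag(\pi_i^3)-ww^t\}.
\]
The matrix in braces is positive semidefinite by the Cauchy--Schwarz inequality. For an edge $e$, let $U_e$ be the $i$th basis vector if both ends of $e$ have color $i$, and let $U_e=0$ if their colors differ. Then
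\[
\E|\Sigma^{-1/2}(U_e-\E U_e)|^3\le8\E|\Sigma^{-1/2}U_e|^3\le8N^{-3/2}\sum_{i=1}^d\frac{\pi_i^2}{\{\pi_i^2(1-\pi_i)\}^{3/2}}.
\]
Declare two edges to be neighbors if they meet. Then \eqref{LD} holds with $D=2m-1$, and \eqref{third} gives the result.
\end{proof}

\section{Proof of main theorem}

We use some standard facts. The distance $d_c$ is invariant under invertible affine maps, and it does not increase when the same independent vector is added to both arguments. By inner regularity, it can be computed over compact convex sets. Pinsker's inequality gives
\begin{equation}\label{pinsker}
d_c\bigl(N(0,\Sigma),N(0,\Sigma')\bigr)\le C\|\Sigma-\Sigma'\|_{\HS}\qquad\text{if }\Sigma,\Sigma'\succeq I_d/4.
\end{equation}
We write $\nabla^pg$ for the tensor of derivatives of order $p$, and $\langle\cdot,\cdot\rangle$ for the entrywise inner product. If $G\sim N(0,\Gamma)$ has density $\varphi$ and $H_p=(-1)^p\nabla^p\varphi(G)/\varphi(G)$, then for bounded $f$ and any tensor $T$,
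\begin{equation}\label{hermite}
\nabla^p\E f(x+G)=\E[f(x+G)H_p],\qquad
\E\langle T,H_p\rangle^2\le p!\,\|(\Gamma^{-1/2})^{\otimes p}T\|_{\HS}^2;
\end{equation}
see \citep[Lemma 4.3]{FR15}. In particular, $\E|H_p[v_1,\dots,v_p]|\le\sqrt{p!}\prod_\ell|\Gamma^{-1/2}v_\ell|$.

\subsection{Marked systems}

A \emph{system} consists of disjoint finite sets $\cI$ and $\cM$ of \emph{regular} and \emph{marked} indices, a neighborhood structure on $\cI\cup\cM$, weights $\omega_i>0$ for $i\in\cI$, and integrable random vectors $X_v\in\R^d$ for $v\in\cI\cup\cM$. We require that
\begin{enumerate}
\item[(a)] $\sum_{i\in N_v\cap\cI}\omega_i\le1$ for every $v\in\cI\cup\cM$;
\item[(b)] $\E X_i=0$ and $\E|X_i|^3<\infty$ for $i\in\cI$;
\item[(c)] $X_U$ is independent of $(X_v)_{v\notin N_U}$ whenever $U\subset\cI$ and $|U|\le3$.
\end{enumerate}
The marked vectors need not be centered and may depend on each other arbitrarily. Put
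\[
W=\sum_{v\in\cI\cup\cM}X_v,\quad W^\circ=\sum_{i\in\cI}X_i,\quad
\beta=\sum_{i\in\cI}\omega_i^{-2}\E|X_i|^3,\quad\mu=\sum_{m\in\cM}\E|X_m|.
\]
The system is \emph{standardized} if $\Cov(W^\circ)=I_d$.

\begin{theorem}\label{marked}
Every standardized system satisfies $d_c(W,Z)\le C(\beta+\mu)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{marked}]
Take $\omega_i=1/D_i$. Since $D_j\ge|N_i|$ for $j\in N_i$, we have $\sum_{j\in N_i}\omega_j\le1$. Put $x_i=|X_i|/\omega_i$. The sum in \eqref{mainbound} is $\ell=\sum_i\omega_i\E\min\{x_i^2,x_i^3\}$, and we may assume that it is small. Let
\[
X_i^-=X_i\one_{x_i\le1}-\E[X_i\one_{x_i\le1}],\qquad X_i^+=X_i-X_i^-.
\]
Attach the $X_i^-$ to a regular copy of $[n]$ and the $X_i^+$ to a marked copy. Two indices are neighbors if the underlying elements of $[n]$ are. This is a system with sum $W$, $\beta\le8\ell$ and $\mu\le2\ell$. Since $X_j$ and $X_i^-$ are centered and $|X_i^-|\le2\omega_i$,
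\begin{align*}
\|I_d-\Cov(W^\circ)\|_{\HS}
&=\Bigl\|\sum_i\sum_{j\in N_i}\E[X_i^+\otimes X_j+X_i^-\otimes X_j^+]\Bigr\|_{\HS}\\
&\le\sum_i\sum_{j\in N_i}\omega_i\omega_j\E[x_ix_j\one_{x_i>1}+2x_j\one_{x_j>1}]\le4\ell.
\end{align*}
Here we used $x_ix_j\one_{x_i>1}\le x_i^2\one_{x_i>1}+x_j^2\one_{x_j>1}$. Multiply the system by $\Cov(W^\circ)^{-1/2}$, and apply Theorem \ref{marked} and \eqref{pinsker}.
\end{proof}

The rest of the paper proves Theorem \ref{marked}. If $U_i$ is a centered function of $X_i$ for each $i\in\cI$, then (a) and (c) give
\begin{equation}\label{variance}
\E\Bigl|\sum_{i\in\cI}U_i\Bigr|^2\le\sum_{i\in\cI}\sum_{j\in N_i\cap\cI}\frac{\omega_i\omega_j}2\Bigl(\frac{\E|U_i|^2}{\omega_i^2}+\frac{\E|U_j|^2}{\omega_j^2}\Bigr)\le\sum_{i\in\cI}\frac{\E|U_i|^2}{\omega_i}.
\end{equation}

Fix $n$, $d$ and a number $\lambda\ge1$, to be chosen at the end. \emph{The constants $C$ and $c$ do not depend on $\lambda$.} Let $K\ge0$ be the smallest number such that
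\begin{equation}\label{defK}
d_c(W,Z)\le K\beta+\lambda\mu
\end{equation}
for all standardized systems in $\R^d$ with $|\cI|\le n$. By \eqref{variance}, H\"older's inequality and $\omega_i\le1$, such systems satisfy $1\le n^{1/3}\beta^{2/3}$. Hence $K\le\sqrt n$ is finite.

Now fix one such system and put
\[
\eps=\lambda\beta,\qquad\cR=\frac{K\beta}\lambda+\eps+\mu.
\]
We assume that $\eps\le\eps_0$, where $\eps_0$ is a sufficiently small absolute constant. Our goal is to show that $d_c(W,Z)\le C\cR$.

For $i\in\cI$, define $a_i=(|X_i|+\|X_i\|_3)/\omega_i$. Then
\begin{equation}\label{ai}
\|a_i\|_3\le2a_i,\qquad\sum_{i\in\cI}\omega_i\E a_i^3\le8\beta.
\end{equation}
A \emph{chain} of length $p$ is a sequence $\bi=(i_1,\dots,i_p)\in\cI^p$ in which every entry after the first is a neighbor of some earlier entry. Repetitions are allowed. Write $\omega_\bi=\prod_\ell\omega_{i_\ell}$ and $N_\bi=\bigcup_\ell N_{i_\ell}$. For numbers $x_v\ge0$, summing over chains of length at most $5$,
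\begin{equation}\label{chains}
\sum_\bi\omega_\bi\max_\ell x_{i_\ell}\le C\sum_{i\in\cI}\omega_ix_i,\qquad
\sum_\bi\omega_\bi\sum_{m\in\cM\cap N_\bi}x_m\le C\sum_{m\in\cM}x_m.
\end{equation}
Indeed, the neighbor relations among the entries (and $m$) contain one of boundedly many spanning trees. Root the tree at the position carrying $x$ and sum out the leaves one at a time. By (a), each step contributes a factor at most $1$.

Let $(X_v')$ and $(X_v'')$ be independent copies of the whole system. Primes on other quantities indicate that they are computed from these copies. Let $\alpha_\bi$ be the largest of $a_i,a_i',a_i''$ over the entries $i$ of $\bi$. By \eqref{ai} and \eqref{chains},
\begin{equation}\label{alpha}
\sum_\bi\omega_\bi\E\alpha_\bi^3\le C\beta.
\end{equation}

A \emph{modification} is a family $(Y_v)$ such that $Y_m=X_m$ for $m\in\cM$, each $Y_i$ with $i\in\cI$ is a centered function of $X_i$, and
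\[
|Y_i|\le2\omega_ia_i,\qquad\tfrac12I_d\preceq\Sigma_Y:=\Cov(S^\circ)\preceq I_d,\qquad\text{where }S^\circ=\sum_{i\in\cI}Y_i.
\]
We write $S=\sum_vY_v$, and $Z_Y$ is an independent $N(0,\Sigma_Y)$ vector. Applying \eqref{defK} to $(\Sigma_Y^{-1/2}Y_v)$ gives
\begin{equation}\label{rho0}
d_c(S,Z_Y)\le\rho_0:=C(K\beta+\lambda\mu),\qquad\text{and}\qquad\rho_0\beta/\eps\le C\cR.
\end{equation}
A sum $\tilde S=\sum_v\theta_vY_v$ with deterministic $\theta_v\in[0,1]$ is \emph{damped along} $\bi$ if $\theta_v=1$ for all $v\notin N_\bi$.

\subsection{Conditioning and expansion}

For a chain $\bi$ of length $p\le3$, let $J$ be the set of its entries. For $p=4$, let $J=\{i_2,i_3,i_4\}$. Let $\cF_\bi$ be generated by $X_J$ and the two copies of the system. Put
\[
\Phi(x)=\min\{x^2,x^3/\eps\}.
\]

\begin{lemma}\label{cond}
For chains of length at most $4$ there are $\cF_\bi$-measurable variables $\rho_\bi\ge0$ such that
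\begin{equation}\label{cond1}
d_c\bigl(\mathcal L(\tilde S\mid\cF_\bi),Z_Y\bigr)\le\rho_\bi
\end{equation}
for every modification and every $\tilde S$ damped along $\bi$, and
\begin{equation}\label{cond2}
\sum_\bi\omega_\bi\E[\Phi(\alpha_\bi)(\eps+\rho_\bi)]\le C\cR.
\end{equation}
\end{lemma}

\begin{proof}
The copies are independent of $\tilde S$, so it suffices to condition on $X_J$. Let $U\subset\cI\setminus N_\bi$ with $|U|\le3$. Then $J\cap N_U=\emptyset$. By (c), conditionally on $X_J$, the family $X_U$ keeps its distribution and remains independent of $(X_v)_{v\notin N_U}$. Thus, under almost every conditional law, $(\theta_vY_v)$ is a system with regular set $\cI\setminus N_\bi$ and marked set $\cM\cup N_\bi$.

Let $\tilde\Sigma$ be the covariance of its regular part. By (a) and Jensen's inequality, $\sum_{j\in N_v\cap\cI}\omega_j\|a_j\|_3\le2\beta^{1/3}$ for every $v$. Therefore
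\[
\|\Sigma_Y-\tilde\Sigma\|_{\HS}\le2\sum_{i\in N_\bi\cap\cI}\ \sum_{j\in N_i\cap\cI}\E|Y_i||Y_j|
\le C\beta^{1/3}\sum_{i\in N_\bi\cap\cI}\omega_i\|a_i\|_3\le C\beta^{2/3}.
\]
For $\eps_0$ small, $\tilde\Sigma\succeq I_d/4$. Multiply the conditional system by $\tilde\Sigma^{-1/2}$, and apply \eqref{defK} and \eqref{pinsker}. By (c), a vector $X_m$ with $m\in\cM\setminus N_\bi$ is independent of $X_J$. Using also $\|a_i\|_3\le2a_i$ and $d_c\le1$, we obtain \eqref{cond1} with
\[
\rho_\bi=C\Bigl(K\beta+\lambda\mu+\lambda\sum_{i\in N_\bi\cap\cI}\omega_i\E[a_i\mid X_J]\Bigr)+\min\{1,2\lambda z_\bi\},
\]
where $z_\bi=\sum_{m\in N_\bi\cap\cM}\E[|X_m|\mid X_J]$.

We turn to \eqref{cond2}. Since $\Phi(x)\le x^3/\eps$, the deterministic part of $\eps+\rho_\bi$ contributes at most $C(\eps+K\beta+\lambda\mu)\beta/\eps\le C\cR$, by \eqref{alpha}. For the other parts we use $\Phi(x)\le x^2$. The sum over regular neighbors contributes at most
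\[
C\lambda\sum_\bi\sum_{i\in N_\bi\cap\cI}\omega_\bi\omega_i\|\alpha_\bi\|_3^2\|a_i\|_3\le C\lambda\beta=C\eps,
\]
because $(\bi,i)$ is a chain. Finally, $x^2\min\{1,2\lambda z\}\le z+\sqrt{2\lambda}\,x^3$, as one sees by separating the cases $2\lambda x^2\le1$ and $2\lambda x^2>1$. By \eqref{chains} and \eqref{alpha}, the last part contributes at most $C(\mu+\sqrt\lambda\beta)\le C\cR$.
\end{proof}

Next we expand the Stein identity along chains, as in \citep{BKR89,RR03}, but we stop on meeting a large or a marked summand. Fix a modification, bounded centered vectors $\xi_i$ that are functions of $X_i$ for $i\in\cI$, and a smooth $g$ with bounded derivatives. With $\xi=\sum_i\xi_i$, put
\[
\cS(\xi,g)=\E[\xi\cdot\nabla g(S)]-\bigl\langle\E[\xi\otimes S^\circ],\E\nabla^2g(S)\bigr\rangle.
\]
Fix a threshold $b>0$. Let $\chi_i=\one_{a_i\le b}$ for $i\in\cI$, and let $\chi_m=0$ for $m\in\cM$. A \emph{remainder of order} $p\in\{2,3,4\}$ is an expression
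\begin{equation}\label{remainder}
\sum_\bi\sum_{v\in N_\bi}\int_{[0,1]^{p-1}}\gamma\,\E\,\nabla^pg(\tilde S)\bigl[\xi_{i_1},\chi_{i_2}Y_{i_2},\dots,\chi_{i_{p-1}}Y_{i_{p-1}},Y_v\bigr]\,du.
\end{equation}
Here $\bi$ runs over chains of length $p-1$. The deterministic number $\gamma\in[-1,1]$ and the sum $\tilde S$, damped along $\bi$, may depend on $(\bi,v,u)$. Each of the $p$ arguments in brackets is computed from the system or from one of its two copies, with the same choice throughout the sum. The remainder is \emph{stopped} if $Y_v$ is replaced by $(1-\chi_v)Y_v$.

If $v\in\cI$, then $\bj=(\bi,v)$ is a chain and $\tilde S$ is damped along $\bj$. All arguments are then $\cF_\bj$-measurable, except possibly the first one when $p=4$. We also put
\[
y_i=\sum_{j,k:\ (i,j,k)\text{ is a chain}}\omega_j\omega_ka_ja_k,\qquad\text{so that}\qquad\sum_{i\in\cI}\omega_i\E[a_iy_i]\le C\beta.
\]

\begin{lemma}\label{expansion}
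Each of the following decompositions holds with boundedly many terms.
\begin{enumerate}
\item[(i)] $\cS(\xi,g)$ is a sum of stopped remainders of order $2$ and remainders of order $3$.
\item[(ii)] $\cS(\xi,g)-\langle T,\E\nabla^3g(S)\rangle$ is a sum of stopped remainders of orders $2$ and $3$ and remainders of order $4$. Here $T=\sum_i\E[\xi_i\otimes T_i]$, for random matrices $T_i$ with $\|T_i\|_{\HS}\le Cy_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bi$ be a chain of length $p\le3$, and let $R$ be a bounded $\cF_\bi$-measurable tensor of order $p$. By (c), $R$ is independent of $S_\bi=\sum_{v\notin N_\bi}Y_v$. Expanding both expectations below around $S_\bi$, we get, for $\tilde S=\sum_v\theta_vY_v$ damped along $\bi$,
\begin{equation}\label{step}
\begin{split}
\E\langle R,\nabla^pg(\tilde S)\rangle&-\langle\E R,\E\nabla^pg(S)\rangle\\
=\sum_{v\in N_\bi}\int_0^1\Bigl\{&\theta_v\E\bigl\langle R\otimes Y_v,\nabla^{p+1}g(S_\bi+u(\tilde S-S_\bi))\bigr\rangle\\
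&-\E\bigl\langle\E R\otimes Y_v,\nabla^{p+1}g(S_\bi+u(S-S_\bi))\bigr\rangle\Bigr\}\,du.
\end{split}
\end{equation}
Both points of evaluation on the right are damped along $\bi$. The tensor $\E R$ can be realized by computing $R$ from independent copies.

Apply \eqref{step} first with $R=\xi_i$ and $\tilde S=S$. Then $\E R=0$. Recall that $\E[\xi\otimes S^\circ]$ is the sum of $\E[\xi_i\otimes Y_j]$ over chains $(i,j)$, and split $Y_j=(1-\chi_j)Y_j+\chi_jY_j$. The first part gives stopped remainders of order $2$. The second part gives
\[
\sum_{(i,j)}\int_0^1\Bigl\{\E\langle R_{ij},\nabla^2g(S_{(i)}+u(S-S_{(i)}))\rangle-\langle\E R_{ij},\E\nabla^2g(S)\rangle\Bigr\}\,du,
\]
where $R_{ij}=\xi_i\otimes\chi_jY_j$. Applying \eqref{step} to $R_{ij}$ proves (i).

For (ii), split the last argument $Y_k$ of the two remainders of order $3$ in the same way. The parts containing $1-\chi_k$ are stopped. To the other parts apply \eqref{step}, with $R=R_{ij}\otimes\chi_kY_k$ and $R=R_{ij}'\otimes\chi_kY_k$. This produces remainders of order $4$ and the term $\langle T,\E\nabla^3g(S)\rangle$, where
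\[
T_i=\sum_{j,k:\ (i,j,k)\text{ is a chain}}\chi_jY_j\otimes\bigl(c_{ik}\chi_kY_k-\E[\chi_kY_k]\bigr).
\]
Here $c_{ik}=1/2$ if $k\in N_i$, and $c_{ik}=1$ otherwise. The bound on $T_i$ follows from $|Y_k|\le2\omega_ka_k$ and $\E a_k\le2a_k$.
\end{proof}

\subsection{Gaussian noise in all directions}

The next lemma gives the desired bound once Gaussian noise of size comparable to $\eps$ is present in every direction.

\begin{lemma}\label{coarse}
Let $0<\tau\le\eps$, and let $G$ be an independent centered Gaussian vector with $\Cov(G)\succeq2\tau^2I_d$. For every modification,
\[
d_c(S+G,Z_Y+G)\le C(\eps/\tau)\cR.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps_0\le1/2$, so that $\Cov(G)\succeq\tau^2(1-\tau^2)^{-1}\Sigma_Y$. It therefore suffices to bound $d_c(\sqrt{1-\tau^2}S+\tau Z_Y,Z_Y)$. Fix a convex set $A$, and put $g_t(x)=\P(\sqrt{1-t}\,x+\sqrt t\,Z_Y\in A)$. The Ornstein--Uhlenbeck equation gives
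\begin{equation}\label{OU}
\E g_{\tau^2}(S)-\P(Z_Y\in A)=\int_{\tau^2}^1\frac{\E[S\cdot\nabla g_t(S)]-\langle\Sigma_Y,\E\nabla^2g_t(S)\rangle}{2(1-t)}\,dt.
\end{equation}
Let $1\le p\le3$, let $\mathbf v=(v_1,\dots,v_p)$ be unit vectors, and suppose that $d_c(U,Z_Y)\le\rho$. By \eqref{hermite},
\begin{equation}\label{gbounds}
\begin{split}
|\nabla^pg_t(x)[\mathbf v]|&\le C\sqrt{1-t}\;t^{-p/2},\\
|\E\nabla^pg_t(U)[\mathbf v]-\E\nabla^pg_t(Z_Y)[\mathbf v]|&\le C\sqrt{1-t}\;t^{-p/2}\rho,\\
|\E\nabla^pg_t(Z_Y)[\mathbf v]|&\le C\sqrt{1-t}.
\end{split}
\end{equation}
For the second bound, condition on the Gaussian vector in the definition of $g_t$. For the third, differentiate $\E g_t(Z_Y+x)=\P(Z_Y+\sqrt{1-t}\,x\in A)$ at $x=0$.

We absorb the factor $\sqrt{1-t}$ by integrating against $\nu(dt)=(1-t)^{-1/2}dt$ on $[\tau^2,1]$. For $a\ge0$,
\begin{equation}\label{integrals}
\int t^{-1/2}d\nu\le C,\qquad\int_{t<a^2}t^{-1/2}d\nu\le Ca\one_{a>\tau},\qquad\int_{t\ge a^2}t^{-3/2}d\nu\le\frac C{\max\{a,\tau\}}.
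\end{equation}
Write $\Phi_\tau(x)=\min\{x^2,x^3/\tau\}\le(\eps/\tau)\Phi(x)$. At time $t$ take the threshold $b=\sqrt t$, and set
\[
\xi_i=\chi_iY_i-\E[\chi_iY_i],\qquad V_i=Y_i-\xi_i.
\]
Then $|\xi_i|\le C\omega_i\min\{a_i,\sqrt t\}$. The numerator in \eqref{OU} equals
\[
\sum_{m\in\cM}\E[X_m\cdot\nabla g_t(S)]+\sum_{i\in\cI}\E[V_i\cdot\nabla g_t(S)]
-\sum_{(i,j)}\bigl\langle\E[(1-\chi_i)Y_i\otimes Y_j],\E\nabla^2g_t(S)\bigr\rangle+\cS(\xi,g_t).
\]
We bound the contributions of these four terms to \eqref{OU}.

The first contributes at most $C\mu$. In the second, $V_i$ is centered, so we may subtract $\E\nabla g_t(Z_Y)$ from $\nabla g_t(S)$. We then condition on $\cF_{(i)}$ and use $|V_i|\le2\omega_i(a_i\one_{t<a_i^2}+\E[a_i\one_{t<a_i^2}])$. By \eqref{cond1}, \eqref{gbounds} and \eqref{integrals}, the contribution is at most
\[
C\sum_i\omega_i\E[\Phi_\tau(\alpha_{(i)})\rho_{(i)}].
\]
The third contributes at most
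\[
C\sum_{(i,j)}\omega_i\omega_j\E\Bigl[a_ia_j\int_{t<a_i^2}(1+\rho_0/t)\,d\nu\Bigr]\le C\beta(1+\rho_0/\tau).
\]

For the fourth term use Lemma \ref{expansion}(i). Consider a remainder of order $p$. By \eqref{chains}, its summands with $v\in\cM$ contribute at most $C\mu\int t^{(p-1)/2}t^{-p/2}d\nu\le C\mu$. For $v\in\cI$, condition on $\cF_\bj$, where $\bj=(\bi,v)$. Below, each $a$ is computed from the same copy as the corresponding argument. A stopped summand of order $2$, with $\bj=(i,j)$, contributes at most
\[
C\omega_\bj\E\int_{t<a_j^2}\sqrt t\,a_j(1+\rho_\bj/t)\,d\nu\le C\omega_\bj\E[\alpha_\bj^3+\Phi_\tau(\alpha_\bj)\rho_\bj].
\]
A summand of order $3$, with $\bj=(i,j,k)$, contributes at most
\[
C\omega_\bj\E\int_{t\ge a_j^2}a_ia_ja_k(1+t^{-3/2}\rho_\bj)\,d\nu\le C\omega_\bj\E[\alpha_\bj^3+\Phi_\tau(\alpha_\bj)\rho_\bj].
\]
The lemma now follows from \eqref{alpha}, \eqref{rho0} and \eqref{cond2}.
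\end{proof}

\subsection{Directions and smoothing}

Noise of size $\eps$ in all directions cannot simply be inserted, since this would cost a power of $d$. We insert much less noise in most directions, and later extract the rest from the truncated summands. The next lemma provides the directions and the vectors to be extracted. The decimal exponents have only to satisfy a few strict inequalities and are not optimized.

\begin{lemma}\label{directions}
There are mutually orthogonal projections $\Pi_0,\dots,\Pi_{r_*}$ with sum $I_d$ and $\operatorname{rank}\Pi_r\le C2^r$, and centered functions $\zeta_{ir}$ of $X_i$ with values in the range of $\Pi_r$ $(i\in\cI,\ 1\le r\le r_*)$, with the following properties.
\begin{enumerate}
\item[(i)] $|\zeta_{ir}|\le4\omega_i\eps2^{-0.98r}$.
\item[(ii)] There is an absolute $c_0>0$ such that, for $s\in[0,c_0]^{r_*}$, the vectors $Y_i(s)=X_i-\sum_{r\ge1}s_r\zeta_{ir}$ define a modification. Its covariance $\Sigma(s)=\Sigma_{Y(s)}$ satisfies
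\[
I_d-\Sigma(s)\succeq\sum_{r\ge1}s_r\Pi_r.
\]
\item[(iii)] If $T_i$ are random matrices with $\|T_i\|_{\HS}\le y_i$, then $\|\sum_i\E[\zeta_{ir}\otimes T_i]\|_{\HS}\le C\beta2^{-r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\ge1$, put $\delta_r=\eps2^{-0.98r}$ and
\[
X_{ir}=X_i\one_{a_i\le\delta_r}-\E[X_i\one_{a_i\le\delta_r}],\qquad V_r=W^\circ-\sum_iX_{ir},\qquad B_r=\E[V_r(W^\circ)^t].
\]
The vector $V_r-B_rW^\circ$ is uncorrelated with $W^\circ$, so
\begin{equation}\label{regress}
\Cov(V_r)=B_rB_r^t+\Cov(V_r-B_rW^\circ).
\end{equation}
By \eqref{variance}, \eqref{ai} and $\beta\le\eps$,
\[
\|B_r\|_{\HS}^2\le\E|V_r|^2\le8\beta/\delta_r\le8\cdot2^{0.98r}.
\]
In the singular value decomposition of $I_d-B_r$, invert the singular values that are at least $1/2$ and discard the others. This gives a matrix $L_r$ with $\|L_r\|\le2$ such that $L_r(I_d-B_r)$ is an orthogonal projection. A unit vector $v$ in the kernel of this projection has $|B_rv|>1/2$. Hence the kernel has dimension at most $4\|B_r\|_{\HS}^2\le32\cdot2^r$. Define also
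\[
\Omega_r=\sum_{i\in\cI}\E\Bigl[\frac{y_i}{\omega_ia_i}(L_rX_{ir})(L_rX_{ir})^t\Bigr],
\]
omitting the indices with $X_i=0$ almost surely. Since $|X_{ir}|\le\omega_ia_i$, we have $\tr\Omega_r\le C\beta$.

Let $F_r$ be spanned by the kernel above and by the $\min\{2^r,d\}$ leading eigenvectors of each of $L_r\Cov(V_r)L_r^t$ and $\Omega_r$. For $r\ge0$, let $\Pi_r$ project onto the orthogonal complement of $F_1+\dots+F_r$ in $F_1+\dots+F_{r+1}$. These projections are mutually orthogonal, and $\operatorname{rank}\Pi_r\le C2^r$. As $F_r=\R^d$ when $2^r\ge d$, only finitely many are nonzero, and their sum is $I_d$. For $r\ge1$ the range of $\Pi_r$ is orthogonal to $F_r$. With $\eta_r=6\cdot2^{-0.01r}$, it follows that
\begin{equation}\label{three}
\Pi_rL_r(I_d-B_r)=\Pi_r,\quad\|\Pi_rL_r\Cov(V_r)L_r^t\Pi_r\|\le\eta_r^2,\quad\|\Pi_r\Omega_r\Pi_r\|\le C\beta2^{-r}.
\end{equation}
Set $\zeta_{ir}=\Pi_rL_rX_{ir}$. Property (i) is immediate.

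For (ii), note that $\|\Pi_rL_rB_r\|\le\eta_r$ by \eqref{regress} and \eqref{three}, and that $\zeta_{ir}=\Pi_rX_{ir}+\Pi_rL_rB_rX_{ir}$. Thus
\[
|\zeta_{ir}|\le|\Pi_rX_i|+\E|\Pi_rX_i|+\eta_r\omega_ia_i.
\]
Since $\sum_r\eta_r^2\le C$, we get $\sum_r|\zeta_{ir}|^2\le C\omega_i^2a_i^2$. The $\zeta_{ir}$ are orthogonal for different $r$, so $|Y_i(s)|\le2\omega_ia_i$ if $c_0$ is small. Next, \eqref{three} gives
\[
\sum_i\zeta_{ir}=\Pi_rW^\circ-U_r,\qquad U_r=\Pi_rL_r(V_r-B_rW^\circ).
\]
Here $U_r$ is uncorrelated with $W^\circ$, and $\Cov(U_r)\preceq\eta_r^2\Pi_r$. Hence, with $s_0=0$,
\[
\Sigma(s)=\sum_{r\ge0}(1-s_r)^2\Pi_r+\Cov\Bigl(\sum_{r\ge1}s_rU_r\Bigr).
\]
For every $v\in\R^d$,
\[
\Var\Bigl(v\cdot\sum_rs_rU_r\Bigr)\le\Bigl(\sum_rs_r\eta_r|\Pi_rv|\Bigr)^2\le C\sum_rs_r^2|\Pi_rv|^2.
\]
So $(1-c_0)^2I_d\preceq\Sigma(s)\preceq I_d-\sum_r(2s_r-Cs_r^2)\Pi_r$. This proves (ii) for small $c_0$.

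For (iii), view a tensor $\Theta$ of order $3$ with $\|\Theta\|_{\HS}=1$ as a $d\times d^2$ matrix. By the Cauchy--Schwarz inequality and \eqref{three},
\begin{align*}
\Bigl\langle\Theta,\sum_i\E[\zeta_{ir}\otimes T_i]\Bigr\rangle&\le\sum_i\E[|\Theta^t\zeta_{ir}|\,y_i]\\
&\le\{\tr(\Theta^t\Pi_r\Omega_r\Pi_r\Theta)\}^{1/2}\Bigl\{\sum_i\omega_i\E[a_iy_i]\Bigr\}^{1/2}\le C\beta2^{-r/2}.\qedhere
\end{align*}
\end{proof}

Define
\[
\Lambda=\eps\sum_{r\ge0}2^{-0.26r}\Pi_r,\qquad\cE=\{\Lambda x:|x|\le1\},\qquad\Gamma_0=c_1\eps^2\sum_{r\ge0}2^{-1.54r}\Pi_r.
\]
Since $\tr(\Lambda^{-2}\Gamma_0)\le Cc_1\sum_r2^{-0.02r}$, we can fix an absolute $c_1>0$ for which this trace is at most $1/4$. An independent vector $G_0\sim N(0,\Gamma_0)$ then satisfies $\P(G_0\in\cE)\ge3/4$.

We use the smoothing function of \citet[Lemma 2.3]{Be03}; see also \citep[Lemma 4.1]{Fa16}. Let $\psi(x)=1-2x^2$ on $[0,1/2]$, $\psi(x)=2(1-x)^2$ on $[1/2,1]$, and $\psi(x)=0$ for $x\ge1$. The cited lemma states that, for convex $A$, the gradient of $\psi(\dist(\cdot,A))$ is bounded by $2$ and is $8$-Lipschitz. For a closed convex set $A$, put
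\[
h_A(x)=\psi\bigl(\dist(\Lambda^{-1}x,\Lambda^{-1}A)\bigr),\qquad\cB_A=(A+\cE)\setminus A,
\]
with $h_\emptyset=0$. Then $\one_A\le h_A\le\one_{A+\cE}$ and, almost everywhere,
\begin{equation}\label{hbounds}
|\nabla h_A\cdot v|\le2|\Lambda^{-1}v|\one_{\cB_A},\qquad|\nabla^2h_A[v,w]|\le8|\Lambda^{-1}v||\Lambda^{-1}w|\one_{\cB_A}.
\end{equation}
The superlevel sets of $h_A$ are convex, so $|\E h_A(U)-\E h_A(V)|\le d_c(U,V)$ for all $U,V$.

The sectioning argument in the next lemma is from \citep{Li26}, and the second part adapts the classical smoothing inequality. We write $A\ominus\cE=\{x:x+\cE\subset A\}$.

\begin{lemma}\label{smoothing}
\begin{enumerate}
\item[(i)] If $d_c(U,Z_Y)\le\rho$ for some modification, then $\P(U+x\in\cB_A)\le C\eps+2\rho$ for all $x\in\R^d$ and all closed convex $A$.
\item[(ii)] With the supremum taken over closed convex sets,
\[
d_c(W,Z)\le2\sup_A|\E h_A(W+G_0)-\E h_A(Z+G_0)|+C\eps.
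\]
\end{enumerate}
\end{lemma}

\begin{proof}
In $\R^k$, the inner and outer $\eta$-neighborhoods of the boundary of a convex set have standard Gaussian measure at most $4k^{1/4}\eta$ each \citep{Ba93,Be03}. The ellipsoid $\cE$ is contained in the Minkowski sum over $r$ of the balls of radius $\eps2^{-0.26r}$ in the ranges of the $\Pi_r$. Add or remove these balls one at a time, and apply the quoted bound on the sections parallel to the range of $\Pi_r$. This gives
\begin{equation}\label{shell}
\P(Z\in(A+\cE)\setminus A)+\P(Z\in A\setminus(A\ominus\cE))\le C\eps\sum_r2^{(0.25-0.26)r}\le C\eps.
\end{equation}
By iteration, the same holds with $3\cE$ in place of $\cE$. Write $Z_Y$ as the sum of $Z/\sqrt2$ and an independent vector. Then \eqref{shell} gives $\P(Z_Y+x\in\cB_A)\le C\eps$. Part (i) follows, since $\cB_A$ is a difference of two nested convex sets.

For (ii), let $\kappa=d_c(W,Z)$, let $\Delta$ be the supremum in the statement, and put $\pi=\P(G_0\in\cE)\ge3/4$. For a compact convex set $A$ and $y\in\cE$,
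\[
\one_A\le h_{A+\cE}(\cdot+y)\le\one_{A+3\cE},\qquad\one_{A\ominus3\cE}\le h_{A\ominus2\cE}(\cdot+y)\le\one_A.
\]
For arbitrary $y$, the expectations of these translated functions at $W$ and at $Z$ differ by at most $\kappa$. Use the first function if $\P(W\in A)\ge\P(Z\in A)$ and the second otherwise. Averaging over $y=G_0$ and using \eqref{shell}, we obtain
\[
\Delta\ge\pi\,|\P(W\in A)-\P(Z\in A)|-C\eps-(1-\pi)\kappa.
\]
Taking the supremum over $A$ gives $\Delta\ge\kappa/2-C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{marked}}

Fix a closed convex set $A$, and write $h=h_A$ and $\cB=\cB_A$. For $s$ as in Lemma \ref{directions}(ii), let $S(s)$ be the sum of the modification $Y(s)$. Let $G(s)$ be an independent centered Gaussian vector with covariance
\[
\Gamma(s)=\Gamma_0+I_d-\Sigma(s)\succeq\Gamma_0+\sum_{r\ge1}s_r\Pi_r.
\]
We follow $\E h(S(s)+G(s))$ along a path starting at $s=0$, where its value is $\E h(W+G_0)$. The path has stages $q=r_*,r_*-1,\dots,1$, in this order. In stage $q$, all coordinates $s_r$ with $r\ge q$ increase at unit speed for the time
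\[
t_q=\eps^22^{-1.4q}.
\]
For $\eps_0$ small we have $\sum_qt_q\le c_0$, so Lemma \ref{directions}(ii) applies throughout.

\medskip\noindent\emph{The derivative along the path.}
Fix a time in stage $q$ and omit $s$ from the notation. Put $g(x)=\E h(x+G)$ and $\xi_i=\sum_{r\ge q}\zeta_{ir}$. The time derivative of $S$ is $-\xi$, and that of $\Gamma$ is $\E[\xi\otimes S^\circ+S^\circ\otimes\xi]$. By the heat equation, the time derivative of $\E h(S+G)$ is exactly $-\cS(\xi,g)$. We shall prove that
\begin{equation}\label{stage}
t_q|\cS(\xi,g)|\le C2^{-0.02q}\cR.
\end{equation}

Lemma \ref{directions}(i) gives
\begin{equation}\label{xi}
|\Lambda^{-1}\xi_i|\le4\omega_i\sum_{r\ge q}2^{(0.26-0.98)r}\le C\omega_i2^{-0.72q}.
\end{equation}
Let $P=\sum_{r\le q}\Pi_r$ and $Q=I_d-P$. Every coordinate $s_r$ with $r>q$ has already moved in stage $q+1$, so $\Gamma\succeq c_1\eps^22^{-1.54q}P+t_{q+1}Q$. Consequently,
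\begin{equation}\label{norms}
\|\Gamma^{-1/2}\|\le C\eps^{-1}2^{0.77q},\qquad\|\Gamma^{-1/2}Q\|\le C\eps^{-1}2^{0.7q},\qquad\|\Lambda^{-1}P\|\le\eps^{-1}2^{0.26q}.
\end{equation}

We claim that, for $p\in\{2,3,4\}$ and vectors $v_2,\dots,v_p$, there is a function $\cH\ge0$, depending on these vectors but not on $x$ or $v_1$, such that
\begin{equation}\label{derivative}
\begin{split}
|\nabla^pg(x)[v_1,\dots,v_p]|&\le|\Lambda^{-1}v_1|\,\E[\one_\cB(x+G)\cH(G)],\\
\E\cH(G)&\le C\eps^{1-p}2^{2.1q}|v_2|\cdots|v_p|.
\end{split}
\end{equation}
For $p=2,3$, put the derivative in direction $v_1$ on $h$ and the others on the Gaussian density. By \eqref{hermite}, \eqref{hbounds} and \eqref{norms}, this gives \eqref{derivative} with the smaller exponent $0.77(p-1)$ in place of $2.1$. For $p=4$, decompose
\[
[v_2,v_3,v_4]=[Pv_2,v_3,v_4]+[Qv_2,Pv_3,v_4]+[Qv_2,Qv_3,Pv_4]+[Qv_2,Qv_3,Qv_4].
\]
In each of the first three terms, put $v_1$ and the direction containing $P$ on $h$, and the other two directions on the density. The exponent is $0.26+2\cdot0.77=1.8$. In the last term, put only $v_1$ on $h$. The exponent is $3\cdot0.7=2.1$. This proves the claim.

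\medskip\noindent\emph{The remainders.}
Apply Lemma \ref{expansion}(ii) with threshold $b=\eps$. Consider a remainder of order $p$, multiplied by $t_q$. We bound its first argument by the deterministic estimate \eqref{xi}. Together with \eqref{derivative}, this produces the factor
\[
t_q\,2^{-0.72q}\,\eps^{1-p}2^{2.1q}=\eps^{3-p}2^{-0.02q}.
\]
Each of the $p-2$ middle arguments satisfies $|\chi_jY_j|\le2\omega_j\eps$. Bounding $\one_\cB$ by $1$ and using \eqref{chains}, we see that the summands with $v\in\cM$ contribute at most $C2^{-0.02q}\eps\mu$.

Now let $v\in\cI$ and $\bj=(\bi,v)$. The arguments $v_2,\dots,v_p$ are $\cF_\bj$-measurable, and $G$ is independent of the system and its copies. By \eqref{cond1} and Lemma \ref{smoothing}(i),
\[
\P(\tilde S+G\in\cB\mid\cF_\bj,G)\le C(\eps+\rho_\bj).
\]
A stopped summand of order $2$ or $3$ is therefore bounded by
\[
C2^{-0.02q}\omega_\bj\E[\eps a_v\one_{a_v>\eps}(\eps+\rho_\bj)].
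\]
A summand of order $4$, with $\bj=(i,j,k,v)$, is bounded by
\[
C2^{-0.02q}\omega_\bj\E[\eps^{-1}a_ja_ka_v\one_{a_j\le\eps}(\eps+\rho_\bj)].
\]
As before, each $a$ is computed from the same copy as the corresponding argument. In both cases the factor in front of $\eps+\rho_\bj$ is at most $\Phi(\alpha_\bj)$. By \eqref{cond2}, all remainders together contribute at most $C2^{-0.02q}\cR$.

\medskip\noindent\emph{The third-order tensor.}
Let $\hat T$ be obtained from $T$ by applying $\Lambda^{-1}$ to its first index. By Lemma \ref{directions}(iii),
\[
\|\hat T\|_{\HS}\le C\sum_{r\ge q}\eps^{-1}2^{0.26r}\beta2^{-r/2}\le C(\beta/\eps)2^{-0.24q}.
\]
Put the first derivative on $h$ and the other two on the density. Writing $\hat T[H_2]\in\R^d$ for the contraction of the last two indices with $H_2$, we get from \eqref{hbounds} and \eqref{hermite} that
\[
|\langle T,\nabla^3g(x)\rangle|\le2\E[\one_\cB(x+G)|\hat T[H_2]|],\qquad\E|\hat T[H_2]|\le\sqrt2\,\|\Gamma^{-1}\|\,\|\hat T\|_{\HS}.
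\]
Take $x=S$ and condition on $G$. Lemma \ref{smoothing}(i), \eqref{rho0} and \eqref{norms} yield
\[
t_q|\langle T,\E\nabla^3g(S)\rangle|\le C2^{(-1.4+1.54-0.24)q}\,\frac\beta\eps(\eps+\rho_0)\le C2^{-0.1q}\cR.
\]
This completes the proof of \eqref{stage}.

\medskip\noindent\emph{Conclusion.}
Let $s$ be the endpoint of the path. Integrating \eqref{stage} over each stage and summing over $q$,
\[
|\E h(W+G_0)-\E h(S(s)+G(s))|\le C\cR.
\]
At the endpoint, $s_r\ge t_1$ for all $r\ge1$, and so $\Gamma(s)\succeq c_1\eps^2\Pi_0+t_1(I_d-\Pi_0)\succeq c\eps^2I_d$. Moreover, $Z_{Y(s)}+G(s)$ has covariance $I_d+\Gamma_0$, so it has the same law as $Z+G_0$. Lemma \ref{coarse}, with $\tau$ a small absolute multiple of $\eps$, gives
\[
|\E h(S(s)+G(s))-\E h(Z+G_0)|\le C\cR.
\]
By Lemma \ref{smoothing}(ii), there is an absolute constant $C_*\ge1$, not depending on $\lambda$, such that
\[
d_c(W,Z)\le C_*\cR=C_*\Bigl(\frac{K\beta}\lambda+\lambda\beta+\mu\Bigr)\qquad\text{whenever }\lambda\beta\le\eps_0.
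\]
Choose $\lambda=2C_*$. The right side is then at most $(K/2+2C_*^2)\beta+\lambda\mu$. If instead $\lambda\beta>\eps_0$, we have $d_c(W,Z)\le1\le(\lambda/\eps_0)\beta$. The system was arbitrary, so the minimality of $K$ in \eqref{defK} gives
\[
K\le\max\{K/2+2C_*^2,\ 2C_*/\eps_0\}.
\]
Since $K$ is finite, $K\le\max\{4C_*^2,2C_*/\eps_0\}$. This bound depends on neither $n$ nor $d$. Theorem \ref{marked}, and hence Theorem \ref{main}, follows.\qed

\end{document}
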